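\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Cycle lengths and the nodal count]{Cycle Lengths Keep the Nodal Count\\ Away from $\{0,1,2,3,\ldots\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Band proved that a graph whose $n$th eigenfunction has $n-1$ zeros for every $n$ is a tree. We strengthen this to an inequality between the nodal count and the total length $\ell$ of a shortest cycle basis. For a discrete graph with $\beta$ independent cycles it shows that the total nodal surplus is at least $(\ell-\beta)/2$. This is sharp and improves the bound $\beta$ of Alon and Urschel. For a metric graph the inequality holds with arbitrary edge lengths, integrable potentials and $\delta$-type vertex conditions. We also answer a question of Band by proving that the nodal \emph{domain} count $\{1,2,3,\ldots\}$ forces a discrete graph to be a tree. Finally, we disprove the conjecture of Alon, Band and Berkolaiko that the nodal surplus of a large metric graph is asymptotically Gaussian.
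\end{abstract}

\maketitle

\section{Introduction}

By Sturm's theorem, the $n$th mode of a vibrating string has $n-1$ zeros. The count survives when the string is replaced by a tree, whether discrete \cite{Fie} or metric \cite{PPA,Sch}. Cycles may add zeros, at most one for each independent cycle \cite{Ber08,GSW}. The number of added zeros is called the nodal surplus, and it equals the Morse index of the eigenvalue with respect to magnetic perturbations \cite{Ber13,CdV,BW}. Band \cite{Band} used this connection to reverse Sturm's theorem. He showed that, generically, only trees have the nodal count $\{0,1,2,3,\ldots\}$, both for discrete Schr\"odinger operators and for the Neumann Laplacian on metric graphs. He asked whether the discrete result remains true when nodal domains are counted, and whether the metric result extends to potentials and other vertex conditions.

Later work asked how far a graph with $\beta>0$ independent cycles must be from the count of a tree. For discrete graphs, Alon and Urschel \cite{AU} proved that the surpluses add up to at least $\beta$, and that no better bound holds in terms of $\beta$ and the number of vertices. For Neumann metric graphs with rationally independent edge lengths, Alon, Band and Berkolaiko \cite{ABB18} proved that the surplus has a limiting distribution, symmetric about $\beta/2$. Following a suggestion in \cite{GSW}, they conjectured that this distribution becomes Gaussian along every sequence of graphs with $\beta\to\infty$, and proved this for several families \cite{ABB22}. The recent survey \cite{BG} presents the conjecture as open. A related conjecture for signed matrices was refuted in \cite{AMU}.

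The present paper shows that the distance from the count of a tree is controlled by the lengths of the cycles as well as by their number. It also settles both of Band's questions and gives a counterexample to the Gaussian conjecture.

The rest of this section fixes the setting and states the results. Section~\ref{sec:tools} collects the tools. Sections~\ref{sec:discrete} and~\ref{sec:metric} contain the proofs for discrete and for metric graphs, and Section~\ref{sec:chain} contains the counterexample. Each of these three sections depends only on the first two.

\subsection{Discrete graphs}
All graphs are finite and connected, and $\beta=|E|-|V|+1$. A discrete graph $G=(V,E)$ is simple and has $N=|V|$ vertices. An \emph{operator on $G$} is a real symmetric matrix $A$ such that, for $u\ne v$, the entry $A_{uv}$ is non-zero exactly when $uv\in E$. It is a \emph{Schr\"odinger operator} if these entries are negative. Its eigenvalues are $\lambda_1\le\dots\le\lambda_N$, with eigenvectors $f_n$.

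\subsection{Metric graphs}
A metric graph $\Gamma$ has edge lengths $l_e>0$ and total length $L$. Loops and parallel edges are allowed. A \emph{Schr\"odinger operator on $\Gamma$} acts as $-d^2/dx^2+q$, with real $q\in L^1(\Gamma)$, on continuous functions whose outgoing derivatives at each vertex $v$ add up to $\chi_vf(v)$. The constants $\chi_v$ are real. The case $q=0$, $\chi=0$ is the \emph{Neumann Laplacian}. The eigenvalues are $\lambda_1\le\lambda_2\le\cdots$, with real eigenfunctions $f_n$.

\subsection{The nodal count}
An index $n$, and its eigenvalue, are \emph{generic} if $\lambda_n$ is simple and $f_n$ vanishes at no vertex. Let $n$ be generic. On a discrete graph, an edge $uv$ is \emph{nodal} if $A_{uv}f_n(u)f_n(v)>0$, and $\phi_n$ is the number of nodal edges. For a Schr\"odinger operator these are the edges along which $f_n$ changes sign. On a metric graph, $\phi_n$ is the number of zeros of $f_n$. The \emph{nodal domain count} $\nu_n$ is the number of components left after the nodal edges, or the zeros, are removed. The \emph{nodal surplus} is
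\[
\sigma_n=\phi_n-(n-1)\in\{0,\ldots,\beta\}.
\]

Our inequality concerns the \emph{alternating surplus}
\[
\tau_n=\begin{cases}\sigma_n,& n\text{ odd},\\ \beta-\sigma_n,& n\text{ even}.\end{cases}
\]
If $n_1<n_2<\cdots$ are the generic indices, its total variation is
\[
\TV(n)=\sum_{j:\ n_{j+1}\le n}|\tau_{n_{j+1}}-\tau_{n_j}|.
\]
When $n$ and $n+1$ are both generic, they contribute $|\sigma_n+\sigma_{n+1}-\beta|$. Thus the count $\phi_n=n-1$ makes every step as large as possible.

A \emph{cycle} is a simple closed path. Its length is its number of edges in the discrete case and its metric length in the metric case. We write $\ell$ for the least total length of $\beta$ cycles that form a basis of the real cycle space.

\subsection{The main results}

\begin{thm}\label{thm:discrete}
Every operator on a discrete graph satisfies $\TV(N)\le N\beta-\ell$. In particular, if all eigenvalues are generic, then
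\begin{equation}\label{eq:local}
\sum_{n=1}^{N-1}|\sigma_n+\sigma_{n+1}-\beta|\le N\beta-\ell
\end{equation}
and
\begin{equation}\label{eq:total}
\frac{\ell-\beta}{2}\le\sum_{n=1}^N\sigma_n\le N\beta-\frac{\ell-\beta}{2}.
\end{equation}
For all odd $g_1,\ldots,g_\beta\ge3$ and all $N\ge\sum g_i$, there is a graph with $N$ vertices whose cycles have these lengths, and a Schr\"odinger operator on it, for which \eqref{eq:local} and the lower bound in \eqref{eq:total} are equalities.
\end{thm}

Since $\ell\ge3\beta$, the bounds \eqref{eq:total} contain Band's discrete theorem and the bounds $\beta\le\sum\sigma_n\le(N-1)\beta$ of \cite{AU}. They are stronger unless the cycle space is spanned by triangles. For girth $g$, the lower bound is at least $(g-1)\beta/2$. Inequality \eqref{eq:local} also restricts the order in which the surpluses occur. For instance, it excludes the sequences $0,\ldots,0,\beta,\ldots,\beta$ considered in \cite{Band}. On a single cycle it gives the classical alternation $\sigma_n+\sigma_{n+1}=1$.

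A \emph{block} of $G$ is a bridge or a maximal $2$-connected subgraph.

\begin{thm}\label{thm:domains}
Suppose that all eigenvalues of an operator on a discrete graph $G$ are generic. Then $\sum_n(n-\nu_n)$ is at least the number of blocks of $G$ that contain a cycle. In particular, if $\nu_n=n$ for all $n$, then $G$ is a tree.
\end{thm}

The last statement was proposed in \cite[Section 6]{Band} on the basis of numerical evidence.

\begin{thm}\label{thm:metric}
Consider any Schr\"odinger operator on a metric graph $\Gamma$ with $\beta>0$.
\begin{enumerate}
\item We have
\begin{equation}\label{eq:metric}
\limsup_{n\to\infty}\frac{\TV(n)}{n}\le\beta-\frac{\ell}{L}.
\end{equation}
The indices that are non-generic or satisfy $\phi_n>n-1$ have lower density at least $\ell/(2\beta L)$. So do the indices that are non-generic or satisfy $\nu_n<n$. If the generic indices have density one, then every limit point of the average surplus lies between $\ell/(2L)$ and $\beta-\ell/(2L)$.
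\item Suppose that the Neumann Laplacian on $\Gamma$ has a positive generic eigenvalue with surplus $\sigma$. Then the given operator has each of the surpluses $\sigma$ and $\beta-\sigma$ on a set of generic indices of positive lower density.
\end{enumerate}
\end{thm}

Part (2) extends Band's metric theorem to all $q$ and $\chi$, with positive density in place of infinitude. Part (1) has no hypothesis on the Neumann Laplacian or on the edge lengths. Remark~\ref{rem:mandarin} shows that equality can hold in \eqref{eq:metric}, and that the non-generic indices cannot be left out of the statement.

For the Neumann Laplacian with rationally independent lengths, let $\Sigma$ be a random variable such that $\Prob(\Sigma=s)$ is the limiting frequency of $\sigma_n=s$ among generic indices. Conjecture 3.1 of \cite{ABB22} asserts that $(\Sigma-\beta/2)/\sqrt{\Var\Sigma}$ tends to the standard normal law along every sequence of such graphs with $\beta\to\infty$, and that $\Var\Sigma$ is of order $\beta$. The first assertion is false.

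\begin{thm}\label{thm:chain}
There are constants $0<v_0<v_1$ and planar graphs $\Gamma_m$ with $\beta=2m$ and uniformly bounded degrees that have the following property. For any rationally independent edge lengths in $[1,1+1/m]$, the surplus $\Sigma_m$ of the Neumann Laplacian on $\Gamma_m$ satisfies
\[
\frac{\Var\Sigma_m}{m}\longrightarrow\frac{v_0+v_1}{2},\qquad
\frac{\Sigma_m-m}{\sqrt m}\longrightarrow Z\sqrt{(1-U)v_0+Uv_1}\quad\text{in distribution}.
\]
Here $Z$ is standard normal, and $U$ is uniform on $[0,1]$ and independent of $Z$. The limit law is not normal.
\end{thm}

\section{Tools for the Proofs}\label{sec:tools}

We write $\ind$ for the number of negative eigenvalues of a symmetric matrix or quadratic form.

\subsection{Fluxes through a shortest cycle basis}
Fix a cycle basis $\gamma_1,\ldots,\gamma_\beta$ of total length $\ell$, and let $g_i$ be the length of $\gamma_i$. A \emph{magnetic potential} $\theta$ is a real function on oriented edges that changes sign under reversal. Its \emph{flux} through an oriented cycle is its sum along that cycle. Let $\alpha_i$ be the flux through $\gamma_i$. Every flux is a linear function of $\alpha=(\alpha_1,\ldots,\alpha_\beta)$, and
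\begin{equation}\label{eq:exchange}
\text{a cycle whose flux depends on $\alpha_i$ has length at least $g_i$.}
\end{equation}
Indeed, such a cycle can replace $\gamma_i$ in the basis.

\subsection{The surplus as an index}
Consider a graph without loops, possibly with parallel edges, and non-zero real numbers $A_e$ on its edges. Let $A$ be a real symmetric matrix whose off-diagonal entry $A_{uv}$ is the sum of $A_e$ over the edges joining $u$ and $v$. Multiplying each $A_e$ by $\mathrm{e}^{\mathrm{i}\theta_e}$ gives a Hermitian matrix $A(\theta)$. Up to unitary equivalence it depends only on $\alpha$.

Suppose that $\ker A$ is spanned by a vector $f$ with no zero entry. For an edge $e$ with ends $u,v$, put $w_e=-A_ef(u)f(v)$, and define
\[
\sigma(A)=\#\{e:w_e<0\}-\ind A.
\]
For a generic eigenvalue of a discrete operator, $\sigma_n=\sigma(A-\lambda_n)$. The equation $Af=0$ gives, for every real function $h$ on the vertices,
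\begin{equation}\label{eq:ground}
\langle hf,A(hf)\rangle=\sum_{e=uv}w_e\,(h(u)-h(v))^2.
\end{equation}

The next lemma is known. Part (1) is due to Bronski, DeVille and Ferguson \cite{BDF} and to Berkolaiko, Bronski and Goresky \cite{BBG}. Part (2) is the nodal--magnetic theorem \cite{Ber13,CdV}, in the determinantal form of \cite[Appendix E]{CdV}. We recall Colin de Verdi\`ere's argument, since we need arbitrary signs and parallel edges.

\begin{lem}\label{lem:index}
Each of the following forms is non-degenerate and has index $\sigma(A)$:
\begin{enumerate}
\item the form $\sum_e z_e^2/w_e$ on the space of divergence-free flows $z$;
\item the Hessian of $(-1)^{\ind A}\det A(\theta)$ with respect to $\alpha$ at $\alpha=0$.
\end{enumerate}
In particular, $\sigma(-A)=\beta-\sigma(A)$.
\end{lem}

\begin{proof}
Let $W(\theta)=\sum_e w_e\theta_e^2$. By \eqref{eq:ground}, the restriction of $W$ to gradients is non-degenerate and has index $\ind A$. The $W$-orthogonal complement of the gradients is
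\[
Y=\{\theta:(w_e\theta_e)_e\text{ is divergence-free}\}.
\]
Hence $W|_Y$ is non-degenerate with index $\sigma(A)$. The substitution $z_e=w_e\theta_e$ proves (1).

The fluxes are linear coordinates on $Y$. For $\theta\in Y$, the definition of $Y$ gives $A(\theta)f=O(|\theta|^2)$. The eigenvalue of $A(\theta)$ near zero therefore equals
\[
\langle f,A(\theta)f\rangle/\|f\|^2+O(|\theta|^3)=W(\theta)/\|f\|^2+O(|\theta|^3).
\]
The product of the other eigenvalues has sign $(-1)^{\ind A}$. This proves (2).
\end{proof}

\subsection{Changes of index and zeros of the determinant}

\begin{lem}\label{lem:zeros}
Let $Q(\lambda)$ be a real analytic family of real symmetric matrices, invertible at two points $\lambda'<\lambda''$. Then $|\ind Q(\lambda'')-\ind Q(\lambda')|$ is at most the number of zeros of $\det Q$ in $(\lambda',\lambda'')$, counted with multiplicity.
\end{lem}

\begin{proof}
The index can change only at a zero $\mu$ of $\det Q$, and there by at most $r=\dim\ker Q(\mu)$. Since $r$ eigenvalues of $Q(\lambda)$ are $O(|\lambda-\mu|)$, the zero has multiplicity at least $r$.
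\end{proof}

\subsection{From metric to discrete graphs}\label{sub:vertex}
On an edge $e=[0,l_e]$, consider the solutions of $-y''+qy=\lambda y$ with initial data $(0,1)$ and $(1,0)$. Let $S_e,S_e'$ and $C_e,C_e'$ be their respective values and derivatives at $l_e$. These are entire functions of $\lambda=k^2$, with $C_eS_e'-C_e'S_e=1$. The usual Volterra iteration gives
\begin{equation}\label{eq:growth}
|S_e|+|S_e'|+|C_e|+|C_e'|\le K(1+|k|)\,\mathrm{e}^{l_e|\Imag k|},
\end{equation}
and, for real $k\to\infty$,
\begin{equation}\label{eq:asymp}
kS_e=\sin kl_e+O(1/k),\qquad C_e=\cos kl_e+O(1/k),\qquad S_e'=\cos kl_e+O(1/k).
\end{equation}
Let $m_e(\lambda)$ be the number of Dirichlet eigenvalues of $e$ below $\lambda$. If $S_e(\lambda)\ne0$, then by Sturm's theorem its sign is $(-1)^{m_e(\lambda)}$.

Inserting vertices of degree two with $\chi=0$ changes neither the operator nor $\beta$, $L$ and $\ell$. We may thus assume that there are no loops. If no $S_e(\lambda)$ vanishes, the \emph{vertex matrix} is
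\[
M(\lambda)=\operatorname{diag}(\chi_v)+\sum_eM_e,\qquad
M_e=\frac1{S_e}\begin{pmatrix}C_e&-1\\-1&S_e'\end{pmatrix},
\]
where $M_e$ occupies the rows and columns of the two ends of $e$. It has the form considered above, with $A_e=-1/S_e$. The following reduction is standard; see \cite{BK} for background.

\begin{lem}\label{lem:vertex}
Suppose that no $S_e(\lambda)$ vanishes. Then restriction to the vertices identifies the $\lambda$-eigenspace with $\ker M(\lambda)$, and
\begin{equation}\label{eq:count}
\#\{n:\lambda_n<\lambda\}=\sum_em_e(\lambda)+\ind M(\lambda).
\end{equation}
If $\lambda=\lambda_n$ is generic, then $\sigma_n=\sigma(M(\lambda_n))$.
\end{lem}

\begin{proof}
Every function in $H^1(\Gamma)$ is uniquely the sum of a function vanishing at all vertices and a continuous function solving the equation on each edge. The two summands are orthogonal for the quadratic form of the operator minus $\lambda$. On the first space this form is non-degenerate with index $\sum m_e$. On the second it is given by $M(\lambda)$ in terms of the vertex values. This proves the first two claims.

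By Sturm's separation theorem, a generic $f_n$ has $m_e$ or $m_e+1$ zeros on $e=uv$. Comparing signs at the two ends shows that the second case occurs exactly when $w_e=f_n(u)f_n(v)/S_e<0$. Sum over the edges and subtract \eqref{eq:count}.
\end{proof}

Formula \eqref{eq:count} gives Weyl's law
\begin{equation}\label{eq:weyl}
\#\{n:\lambda_n<k^2\}=Lk/\pi+O(1).
\end{equation}
For the Neumann Laplacian the error is at most $|V|+|E|$, whatever the lengths.

\section{Proofs for Discrete Graphs}\label{sec:discrete}

The proofs in \cite{Band,AU} rest on the fact that the trace does not depend on the fluxes, and \cite{Band} relates the traces of higher powers to the girth. We use the whole characteristic polynomial, and follow its magnetic Hessian \emph{between} the eigenvalues.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
We may assume that $\beta>0$. Put
\[
Q(\lambda)=\Hess_\alpha\det(A(\theta)-\lambda)\big|_{\alpha=0}.
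\]
This is a symmetric $\beta\times\beta$ matrix of real polynomials. If $n$ is generic, then $\ind(A-\lambda_n)=n-1$. By Lemma~\ref{lem:index}(2), $Q(\lambda_n)$ is invertible and
\begin{equation}\label{eq:tau}
\ind Q(\lambda_n)=\tau_n.
\end{equation}

Expand $\det(A(\theta)-\lambda)$ over permutations. A term depends on $\theta$ only through the fluxes of those cycles of the permutation that have length at least three. Its degree in $\lambda$ is the number of fixed points. By \eqref{eq:exchange}, a term that depends on $\alpha_i$ has at most $N-g_i$ fixed points. Hence the entries in row $i$ of $Q$ have degree at most $N-g_i$, and
\[
\deg\det Q\le\sum_i(N-g_i)=N\beta-\ell.
\]
If some index is generic, then $\det Q\not\equiv0$. Applying Lemma~\ref{lem:zeros} between consecutive generic eigenvalues gives $\TV(N)\le N\beta-\ell$. If no index is generic, the claim holds because $g_i\le N$.

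When all indices are generic, this bound is \eqref{eq:local}. Since $0\le\sigma_1,\sigma_N\le\beta$, the left side of \eqref{eq:local} is at least each of
\begin{equation}\label{eq:two}
(N-1)\beta-2\sum_n\sigma_n\qquad\text{and}\qquad 2\sum_n\sigma_n-(N+1)\beta.
\end{equation}
This gives \eqref{eq:total}.

For sharpness, let $V=\{1,\ldots,N\}$. Take vertex-disjoint cycles $\gamma_i$, each on $g_i$ consecutive integers, and connect the cycles and the remaining vertices by bridges. Let $A_{uu}=u$, and let $A_{uv}=-\varepsilon$ on edges. The cycles are odd, so any two vertices $n,u$ are joined by a unique shortest path. For small $\varepsilon>0$, with the normalization $f_n(n)=1$, perturbation theory gives
\[
f_n(u)=(1+O(\varepsilon))\prod_{x}\frac{\varepsilon}{x-n},
\]
where $x$ runs over the vertices of this path other than $n$. Thus all eigenvalues are generic.

The shortest paths from $n$ form a spanning tree. The tree edge entering $x$ is nodal exactly when $x<n$, which accounts for $n-1$ nodal edges. Each $\gamma_i$ has one further edge. To decide whether it is nodal, count the vertices of $\gamma_i$ that are smaller than $n$, omitting the vertex of $\gamma_i$ nearest to $n$ in the graph. The edge is nodal exactly when this number is odd. For $n\notin\gamma_i$ the number is $0$ or $g_i-1$, and both are even. As $n$ runs over $\gamma_i$, it takes the values $0,\ldots,g_i-1$. Hence $\sum\sigma_n=\sum(g_i-1)/2=(\ell-\beta)/2$. By \eqref{eq:two}, equality also holds in \eqref{eq:local}.
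\end{proof}

The theorem on nodal domains needs a different argument. We show that every block is seen, by suitable eigenvectors, at each position in its own spectrum. Its two highest positions cannot both attain Courant's bound.

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
Let $\mathcal E_n$ be the form \eqref{eq:ground} for the matrix $A-\lambda_n$ and the vector $f_n$. It has index $n-1$. For a block $B$, let $\mathcal E_{n,B}$ be the same sum restricted to the edges of $B$. Let $\nu_{n,B}$ be the number of components of $B$ after the nodal edges of $f_n$ are removed.

Functions on $G$ modulo constants form the direct sum, over the blocks, of the functions on $B$ modulo constants. So $n-1=\sum_B\ind\mathcal E_{n,B}$. Similarly, $\nu_n-1=\sum_B(\nu_{n,B}-1)$. Hence
\[
n-\nu_n=\sum_Bd_{n,B},\qquad d_{n,B}=\ind\mathcal E_{n,B}+1-\nu_{n,B}.
\]
The form $\mathcal E_{n,B}$ is negative on every non-constant function that is constant on each of the $\nu_{n,B}$ components. Therefore $d_{n,B}\ge0$. It remains to show that each block containing a cycle has $d_{n,B}>0$ for some $n$.

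Fix such a block $B$, with $p\ge3$ vertices. Let $A'$ be the principal submatrix of $A$ on the vertices outside $B$. Each component of $G-V(B)$ is adjacent to exactly one vertex of $B$. Every function on $G$ is thus uniquely a sum $h_1+h_2$, where $h_2$ vanishes on $B$, and $h_1$ is constant on each such component together with its adjacent vertex. Then $\mathcal E_n(h_1+h_2)=\mathcal E_{n,B}(h_1)+\mathcal E_n(h_2)$, and so
\[
\ind\mathcal E_{n,B}=\iota(\lambda_n),\qquad\text{where}\quad\iota(\lambda)=\ind(A-\lambda)-\ind(A'-\lambda).
\]

The matrices $A$ and $A'$ have no common eigenvalue. Otherwise, let $y$ be an eigenvector of $A'$ for $\lambda_n$, supported on one component of $G-V(B)$, and extend it by zero. The vector $(A-\lambda_n)y$ is supported on the single adjacent vertex $v$ and is orthogonal to $f_n$. Since $f_n(v)\ne0$, it vanishes. So $y$ is an eigenvector of $A$ with a zero entry, contrary to genericity.

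As $\lambda$ crosses the real line, $\iota(\lambda)$ goes from $0$ to $p$. It increases only at the points $\lambda_n$, where it steps from $\iota(\lambda_n)$ to $\iota(\lambda_n)+1$. Hence there are indices $n$ and $n'$ with
\[
\ind\mathcal E_{n,B}=p-1,\qquad\ind\mathcal E_{n',B}=p-2.
\]
Suppose that $d_{n,B}=d_{n',B}=0$. Then $\nu_{n,B}=p$, so every edge of $B$ is nodal for $f_n$. Also $\nu_{n',B}=p-1$, so exactly one edge of $B$ is not nodal for $f_{n'}$, because $G$ is simple. Take a cycle of $B$ through this edge. The numbers of nodal edges of $f_n$ and of $f_{n'}$ on this cycle differ by one. But the product of $A_{uv}f(u)f(v)$ around a cycle has the same sign for every nowhere-zero $f$, so these numbers have the same parity. This is a contradiction.
\end{proof}

\section{Proofs for Metric Graphs}\label{sec:metric}

The degree of a polynomial is now replaced by the exponential type of an entire function. We use the following consequence of the Cartwright--Levinson theorem \cite[Lecture 17]{Lev}. Let $F\not\equiv0$ be entire, with $|F(k)|\le K(1+|k|)^p\mathrm{e}^{a|\Imag k|}$. Then $F$ has at most $2aR/\pi+o(R)$ zeros in $|k|\le R$, counted with multiplicity.

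\begin{proof}[Proof of Theorem~\ref{thm:metric}(1)]
Insert two vertices in every edge, so that the graph becomes simple. By avoiding countably many points at each choice, we can ensure that every generic eigenvalue stays generic and is not a Dirichlet eigenvalue of any edge. Let $M(\lambda,\theta)$ be the vertex matrix with a magnetic potential, and put
\[
D(\lambda,\alpha)=\prod_eS_e(\lambda)\cdot\det M(\lambda,\theta),\qquad
Q(\lambda)=\Hess_\alpha D(\lambda,\alpha)\big|_{\alpha=0}.
\]
At a generic $\lambda_n$, the sign of $\prod S_e$ is $(-1)^{\sum m_e}$, and $\sum m_e+\ind M=n-1$ by \eqref{eq:count}. Lemmas~\ref{lem:index}(2) and~\ref{lem:vertex} show that $Q(\lambda_n)$ is invertible and satisfies \eqref{eq:tau}.

Expand $\det M$ over permutations, and split each diagonal entry into $\chi_v$ and the contributions of the incident edges. Call a cycle of a permutation \emph{long} if it has at least three edges. Together with its prefactor $S_e$, an edge $e$ contributes to a term in one of four ways.
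\begin{itemize}
\item No entry of $M_e$ is used. The factor is $S_e$.
\item One diagonal entry is used. The factor is $C_e$ or $S_e'$.
\item Both diagonal entries are used, or both off-diagonal entries are. Such terms come in pairs that agree in all other factors, and a pair gives $S_e\det M_e=C_e'$.
\item One off-diagonal entry is used. Then $e$ lies on a long cycle, and the factor is $-\mathrm{e}^{\pm\mathrm{i}\theta_e}$.
\end{itemize}
Thus $D$ is entire in $\lambda$. Each of its terms is a constant, times the phases given by the fluxes of its long cycles, times one of $S_e,S_e',C_e,C_e'$ for every edge off those cycles. By \eqref{eq:exchange} and \eqref{eq:growth}, the entries in row $i$ of $Q(k^2)$ are bounded by $K(1+|k|)^{|E|}\mathrm{e}^{(L-g_i)|\Imag k|}$. Hence $F(k)=\det Q(k^2)$ satisfies
\[
|F(k)|\le K'(1+|k|)^{\beta|E|}\,\mathrm{e}^{(\beta L-\ell)|\Imag k|}.
\]
We may assume that some index is generic, so that $F\not\equiv0$. Since $F$ is even, it has at most $(\beta L-\ell)R/\pi+o(R)$ zeros in $(0,R]$. Also, $\det Q$ has only finitely many zeros $\lambda$ with $\lambda_1\le\lambda\le0$. By \eqref{eq:weyl} we have $\sqrt{\lambda_n}=\pi n/L+O(1)$. Lemma~\ref{lem:zeros} now gives \eqref{eq:metric}.

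Let $x(n)$ be the number of indices up to $n$ that are non-generic or have positive surplus. At least $n-1-2x(n)$ pairs of consecutive indices up to $n$ contain no such index. Each of these pairs contributes $\beta$ to $\TV(n)$. So \eqref{eq:metric} gives $\liminf x(n)/n\ge\ell/(2\beta L)$.

For large generic $n$, every edge contains a zero of $f_n$. Then $\nu_n=\phi_n+1-\beta$, that is, $n-\nu_n=\beta-\sigma_n$. The same count, with surplus $\beta$ in place of surplus $0$, proves the claim about nodal domains.

Finally, suppose that the generic indices have density one, and let $\bar\sigma_n$ be the average surplus up to $n$. Summing over consecutive generic pairs gives $|2\bar\sigma_n-\beta|\le\TV(n)/n+o(1)$, which proves the last claim.
\end{proof}

For part (2) we use Band's idea of returning close to a given point of the torus of phases, and to its reflection. Working with the vertex matrix makes the argument stable under lower-order terms.

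\begin{proof}[Proof of Theorem~\ref{thm:metric}(2)]
Let $k_0^2>0$ be the given Neumann eigenvalue. Subdivide so that the graph is simple, $k_0^2$ stays generic, and no $\sin k_0l_e$ vanishes. For real $u$ near $k_0$, set
\[
M_0(u)=\sum_e\frac1{\sin ul_e}\begin{pmatrix}\cos ul_e&-1\\-1&\cos ul_e\end{pmatrix}.
\]
This is the Neumann vertex matrix at $u^2$, divided by $u$, so $\sigma(M_0(k_0))=\sigma$.

The derivative of $M_0$ is negative definite. Choose a small closed interval $J$ centred at $k_0$. On $J$, one eigenvalue of $M_0$ passes from positive to negative values and the others stay away from zero. The entries of the corresponding eigenvector keep their signs. Now let $\widetilde M(u)$ be any continuous family of operators on the same graph that is uniformly close enough to $M_0(u)$ on $J$. Then for some $u\in J$ its kernel is spanned by a nowhere-zero vector, and $\sigma(\widetilde M(u))=\sigma$.

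Let $t$ be large, with every $tl_e$ close to $2\pi\Z$. By \eqref{eq:asymp}, both
\[
\frac{M((t+u)^2)}{t+u}\qquad\text{and}\qquad-\frac{M((t-u)^2)}{t-u}
\]
are such families. By Lemmas~\ref{lem:index} and~\ref{lem:vertex}, the operator has a generic eigenvalue with surplus $\sigma$ and $\sqrt\lambda\in t+J$. It also has one with surplus $\beta-\sigma$ and $\sqrt\lambda\in t-J$. By almost periodicity, the admissible $t$ have bounded gaps. Together with \eqref{eq:weyl}, this gives positive lower density.
\end{proof}

\begin{rem}\label{rem:mandarin}
Join two vertices by three edges of length one. Let $q=0$, and take the same $\chi>0$ at both vertices. The eigenfunctions that agree on the three edges solve a Robin problem. The one with $j\ge0$ zeros on each edge has its eigenvalue strictly between $(j\pi)^2$ and $((j+1)\pi)^2$. The other eigenvalues are $(j\pi)^2$ for $j\ge1$, each of multiplicity two.

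So the generic indices are $n=3j+1$, and \emph{all} of them have $\phi_n=n-1$, although $\beta=2$. Thus Band's metric theorem, which disregards non-generic eigenvalues, does not extend verbatim to $\delta$-type conditions. Here $\ell=4$, $L=3$ and $\TV(n)/n\to2/3$, so \eqref{eq:metric} is an equality.
\end{rem}

\section{Chains with a Non-Gaussian Surplus}\label{sec:chain}

The graphs of Theorem~\ref{thm:chain} are chains of identical cells. The surplus of a cell will have different variances according to the side from which the eigenfunction enters it.

Fix an integer $T\ge1$. A \emph{cell} has vertices $a,b,c$ and four inner edges. Edges $1$ and $2$ join $a$ to $b$, edge $3$ joins $a$ to $c$, and edge $4$ joins $b$ to $c$. In addition, $T$ pendant edges are attached at $a$ and $T$ at $b$. To form $\Gamma_m$, take $m$ cells, numbered from left to right. For $0\le j\le m$, join $c_j$ to $a_{j+1}$ by a bridge $e_j$, where $c_0$ and $a_{m+1}$ are new vertices of degree one. The graph is planar and has $\beta=2m$. Its degrees are at most $T+4$, and it has no loops and no vertices of degree two.

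We use two results of Alon, Band and Berkolaiko on Neumann graphs that have rationally independent lengths, no loops and no vertices of degree two. First, the generic indices have density one and the law of $\Sigma$ exists \cite[Theorem 2.1 and Appendix A]{ABB18}. Second, there are probability distributions $W_e$, independent of the lengths, such that
\begin{equation}\label{eq:convex}
\Prob(\Sigma=s)=\sum_e\frac{l_e}{L}\,W_e(s);
\end{equation}
see \cite[Section 3.3]{ABB22}. In particular, $W_e$ is the limit of the law of $\Sigma$ as $l_e\to\infty$ with the other lengths fixed.

\subsection{A single cell}
Write $\kappa_e=kl_e$ modulo $2\pi$ for the \emph{phase} of an edge. The Neumann condition at a vertex $v$ reads
\[
\sum_{e=vu}\Big(f(v)\cot\kappa_e-\frac{f(u)}{\sin\kappa_e}\Big)=0.
\]
Consider a bridge $e=vu$, and suppose that the part of the graph beyond it contributes $Rf(u)$ to the condition at $u$. Eliminating $f(u)$ shows that the bridge contributes
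\begin{equation}\label{eq:bridge}
-\tan(\kappa_e-\arctan R)\,f(v)
\end{equation}
to the condition at $v$. A pendant edge is the case $R=0$.

The space of flows is the direct sum of the spaces of flows in the cells. So Lemmas~\ref{lem:index}(1) and~\ref{lem:vertex} split the surplus into \emph{local surpluses}, a notion introduced in \cite{ABB18}. The local surplus $\eta\in\{0,1,2\}$ of a cell is the index of the form
\[
\frac{z_1^2\sin\kappa_1+z_2^2\sin\kappa_2+yz_3^2}{f(a)f(b)}\quad\text{on }z_1+z_2+z_3=0,
\qquad y=\frac{f(b)\sin\kappa_3+f(a)\sin\kappa_4}{f(c)}.
\]
Up to a positive factor, its determinant is
\[
\Delta=\sin\kappa_1\sin\kappa_2+y(\sin\kappa_1+\sin\kappa_2).
\]
When $\Delta\ne0$, we therefore have $\eta\ne1$ exactly when $\Delta>0$.

We now define two random local surpluses. Let the phases in a cell be independent and uniform, and let $\xi$ be an independent standard Cauchy variable.
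\begin{itemize}
\item To \emph{enter the cell at $a$}, put $f(a)=1$ and solve the conditions at its other vertices, with the bridge at $c$ replaced by the term $\xi f(c)$. Call the resulting local surplus $\eta^a$.
\item To \emph{enter the cell at $c$}, put $f(c)=1$ and solve the conditions at its other vertices, with the bridge at $a$ replaced by the term $\xi f(a)$. Call the resulting local surplus $\eta^c$.
\end{itemize}
After the pendant edges are eliminated by \eqref{eq:bridge}, each problem is a $2\times2$ linear system. Given $\kappa_1,\ldots,\kappa_4$, its two diagonal coefficients are independent and have densities. The determinant of the system, the two unknowns and $\Delta$ are non-zero rational functions of these coefficients. So almost surely the solution is unique and nowhere zero, and $\Delta\ne0$.

Put $v_0=\Var\eta^a$ and $v_1=\Var\eta^c$. The theorem follows from two lemmas.

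\begin{lem}\label{lem:cell}
Both $\eta^a$ and $\eta^c$ have mean one. If $T$ is large enough, then $0<v_0<v_1$.
\end{lem}

\begin{lem}\label{lem:long}
Let $e$ be an edge of cell $i$, or one of the bridges $e_{i-1},e_i$. Let $X_i$ be the sum of $i-1$ copies of $\eta^c$ and $m-i$ copies of $\eta^a$, all independent. Then for every $t$,
\[
\Prob(X_i\le t-2)\le\sum_{s\le t}W_e(s)\le\Prob(X_i\le t).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Fix $T$ as in Lemma~\ref{lem:cell}. Assign the bridge $e_j$ to cell $j$, and $e_0$ to cell $1$. Let $I$ be the cell of a random edge, chosen with probability $l_e/L$ and independently of the $X_i$. The lengths tend to one uniformly, so $I/m$ tends to $U$ in distribution. By \eqref{eq:convex} and Lemma~\ref{lem:long}, there is a coupling in which $X_I\le\Sigma_m\le X_I+2$.

Given $I$, the variable $X_I-(m-1)$ is a sum of independent centred variables bounded by one. Its variance is $(I-1)v_1+(m-I)v_0$. This gives the limit of $\Var\Sigma_m/m$. Expanding characteristic functions, uniformly in $I$, gives
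\[
\mathbb E\exp\Big(\mathrm{i}t\,\frac{X_I-m}{\sqrt m}\Big)\longrightarrow
\mathbb E\exp\Big(-\frac{t^2}{2}\big((1-U)v_0+Uv_1\big)\Big),
\]
which is the asserted convergence. The limit law has kurtosis
\[
3+\Big(\frac{v_1-v_0}{v_1+v_0}\Big)^2>3,
\]
so it is not normal.
\end{proof}

\subsection{Proofs of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
Changing the signs of all phases and of $\xi$ preserves their joint law and leaves $f$ unchanged. It replaces $\eta$ by $2-\eta$. So in both problems $\eta$ has mean one and variance $\Prob(\Delta>0)$.

Enter the cell at $a$. The condition at $c$ gives
\[
y=\sin\kappa_3\sin\kappa_4\,(\cot\kappa_3+\cot\kappa_4+\xi).
\]
Put $x_1=1/\sin\kappa_1$, $x_2=1/\sin\kappa_2$ and $x_3=1/y$. These variables are independent and symmetric, and their laws do not depend on $T$. We have
\[
\Delta=\frac{x_1+x_2+x_3}{x_1x_2x_3}.
\]
Condition on the three moduli. If the three signs agree, which has probability $1/4$, then $\Delta>0$. Each $x_r$ is the only one of its sign with probability $1/4$. In that case $\Delta>0$ exactly when $|x_r|$ exceeds the sum of the other two moduli. Hence
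\[
v_0=\frac12-\frac14\,\Prob\big(|x_1|,|x_2|,|x_3|\text{ are the sides of a triangle}\big).
\]
The last probability is positive, since $y$ has a positive density. So $1/4\le v_0<1/2$, and $v_0$ does not depend on $T$.

Now enter the cell at $c$. With $h=1/\sin\kappa_1+1/\sin\kappa_2$, the system is
\[
p_af(a)-hf(b)=\frac1{\sin\kappa_3},\qquad p_bf(b)-hf(a)=\frac1{\sin\kappa_4}.
\]
Each of $p_a,p_b$ is a variable that does not depend on $T$, plus a sum of $T$ independent standard Cauchy variables. Such a sum is Cauchy with scale $T$. So $|p_a|$ and $|p_b|$ tend to infinity in probability as $T\to\infty$. Hence $f(a)$, $f(b)$ and $y$ tend to zero in probability, and
\[
v_1=\Prob(\Delta>0)\longrightarrow\Prob(\sin\kappa_1\sin\kappa_2>0)=\tfrac12.
\]
Thus $v_1>v_0$ for large $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
First let the phases of all edges other than $e$ be independent and uniform. Solve the vertex conditions from the right end of the chain towards cell $i$. For $j>i$, this amounts to entering cell $j$ at $a_j$ with
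\[
\xi=\xi_j=-\tan(\kappa_{e_j}-\arctan R_j).
\]
Here $R_j$ depends only on the phases to the right of $e_j$, and $R_m=0$. Since $\kappa_{e_j}$ is uniform, $\xi_j$ is standard Cauchy and independent of those phases. So the local surpluses $\eta_j$ with $j>i$ are independent copies of $\eta^a$.

In the same way, solving from the left end gives independent copies $\eta_j$ of $\eta^c$ for $j<i$. The two families use disjoint sets of edges, and neither uses $e$. Hence $X=\sum_{j\ne i}\eta_j$ has the law of $X_i$.

The function $X$ is defined and locally constant on an open set $\Omega$ of full measure in the torus of phases of the edges other than $e$. We may assume that no $\sin\kappa$ vanishes on $\Omega$. Let $\vec l$ be the vector of lengths of these edges. If $k_n^2$ is a generic eigenvalue and $k_n\vec l\in\Omega$, then the eigenfunction is proportional, on each cell $j\ne i$, to the solution just constructed. Therefore
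\begin{equation}\label{eq:sandwich}
X(k_n\vec l\,)\le\sigma_n\le X(k_n\vec l\,)+2.
\end{equation}
If $\sin k_nl_e=0$, we subdivide $e$ before applying Lemma~\ref{lem:vertex}. This does not affect the cells $j\ne i$.

Now fix a rationally independent $\vec l$, and let $l_e\to\infty$ through values rationally independent of it. Let $\Omega'\subset\Omega$ be open. For $\delta>0$, put
\[
\Omega'_\delta=\{\kappa:\kappa+u\vec l\in\Omega'\text{ for all }0\le u\le\delta\}.
\]
These sets are open and increase to $\Omega'$ as $\delta\downarrow0$. For all but countably many $\delta$, the points $r\delta\vec l$ with $r=1,2,\ldots$ are equidistributed in the torus. Hence the integers $r$ with $r\delta\vec l\in\Omega'_\delta$ have lower density at least $\Prob(\Omega'_\delta)$.

By \eqref{eq:weyl}, each interval $[r\delta,(r+1)\delta)$ contains at least $L\delta/\pi-K$ of the $k_n$, where $K=2(|V|+|E|)$. So, once $L\delta>\pi K$, the indices with $k_n\vec l\in\Omega'$ have lower density at least
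\[
\Prob(\Omega'_\delta)\Big(1-\frac{\pi K}{L\delta}\Big).
\]
This tends to $\Prob(\Omega')$ when first $l_e\to\infty$ and then $\delta\to0$.

Apply this to $\Omega'=\{X\le t-2\}$ and to $\Omega'=\{X>t\}$. The generic indices have density one, and the law of $\Sigma$ tends to $W_e$. So \eqref{eq:sandwich} gives
\[
\sum_{s\le t}W_e(s)\ge\Prob(X\le t-2),\qquad\sum_{s>t}W_e(s)\ge\Prob(X>t),
\]
as required.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:discrete} and~\ref{thm:metric}(1) have a common proof. The magnetic Hessian of a spectral determinant has index $\tau_n$ at each generic eigenvalue, and its growth is reduced by the lengths of the cycles. Band asked for a proof of his metric theorem based on a spectral invariant, in analogy with his trace argument, and this growth rate plays that role. In the discrete case the inequality can be read as an inverse result: the nodal count and $\beta$ give an upper bound on the length of a shortest cycle basis.

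We have not determined the least total surplus on a \emph{given} discrete graph, and we do not claim that \eqref{eq:total} is attained on every graph. We also do not know the best form of Theorem~\ref{thm:domains}. It would be interesting to decide whether $\sum(n-\nu_n)$ must grow with $\beta$ on $2$-connected graphs. For Neumann graphs with rationally independent lengths, the exact mean $\beta/2$ from \cite{ABB18} is more precise than our bound on the average surplus. The point of Theorem~\ref{thm:metric} is that it holds for all lengths, potentials and couplings.

Graphs made of many small blocks were expected to be among the easiest cases of the Gaussian conjecture \cite{ABB22,BBG}. Theorem~\ref{thm:chain} shows where this expectation fails. The local surpluses are independent once the edge in \eqref{eq:convex} is chosen, but the position of that edge changes their total variance by an amount of order $\beta$. The variance in our example is still of order $\beta$, so the second assertion of the conjecture remains open.

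\begin{thebibliography}{99}

\bibitem{ABB18} L. Alon, R. Band and G. Berkolaiko, \emph{Nodal statistics on quantum graphs}, Comm. Math. Phys. 362 (2018); arXiv:1709.10413.

\bibitem{ABB22} L. Alon, R. Band and G. Berkolaiko, \emph{Universality of nodal count distribution in large metric graphs}, Exp. Math. 33 (2024), 301--335; arXiv:2106.06096.

\bibitem{AMU} L. Alon, D. Mikulincer and J. Urschel, \emph{Nodal count for orthogonally invariant ensembles}, arXiv:2511.02784.

\bibitem{AU} L. Alon and J. Urschel, \emph{Average nodal count and the nodal count condition for graphs}, arXiv:2404.03151.

\bibitem{Band} R. Band, \emph{The nodal count $\{0,1,2,3,\ldots\}$ implies the graph is a tree}, Philos. Trans. R. Soc. A 372 (2014); arXiv:1212.6710.

\bibitem{Ber08} G. Berkolaiko, \emph{A lower bound for nodal count on discrete and metric graphs}, Comm. Math. Phys. 278 (2008), 803--819.

\bibitem{Ber13} G. Berkolaiko, \emph{Nodal count of graph eigenfunctions via magnetic perturbation}, Anal. PDE 6 (2013), 1213--1233.

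\bibitem{BBG} G. Berkolaiko, J. C. Bronski and M. Goresky, \emph{Cycle intersection form and oscillation of graph eigenfunctions}, arXiv:2507.22200.

\bibitem{BG} G. Berkolaiko and S. Gnutzmann, \emph{Quantum graph models of quantum chaos: an introduction and some recent applications}, arXiv:2604.12690.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., 2013.

\bibitem{BW} G. Berkolaiko and T. Weyand, \emph{Stability of eigenvalues of quantum graphs with respect to magnetic perturbation and the nodal count of the eigenfunctions}, Philos. Trans. R. Soc. A 372 (2014).

\bibitem{BDF} J. C. Bronski, L. DeVille and T. Ferguson, \emph{Graph homology and stability of coupled oscillator networks}, SIAM J. Appl. Math. 76 (2016).

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Magnetic interpretation of the nodal defect on graphs}, Anal. PDE 6 (2013), 1235--1242.

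\bibitem{Fie} M. Fiedler, \emph{Eigenvectors of acyclic matrices}, Czechoslovak Math. J. 25 (1975), 607--618.

\bibitem{GSW} S. Gnutzmann, U. Smilansky and J. Weber, \emph{Nodal counting on quantum graphs}, Waves Random Media 14 (2004), S61--S73.

\bibitem{Lev} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{PPA} Yu. V. Pokornyi, V. L. Pryadiev and A. Al-Obeid, \emph{On the oscillation of the spectrum of a boundary value problem on a graph}, Mat. Zametki 60 (1996).

\bibitem{Sch} P. Schapotschnikow, \emph{Eigenvalue and nodal properties on quantum graph trees}, Waves Random Complex Media 16 (2006).

\end{thebibliography}

\end{document}
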